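\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Church's counterexample to Shioda's conjecture]{A short proof of Church's counterexample\\ to Shioda's conjecture}
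\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Church constructed simply connected surfaces that have infinitely many supersingular reductions, although none of their good reductions is covered by rational or elliptic curves. We give a short proof of this theorem that can be checked by hand. The obstruction comes from the Riemann--Hurwitz formula and a count of monomials on a product of curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective surface over $\ol{\FF}_p$ is \textit{Shioda supersingular} when divisor classes span its second $\ell$-adic cohomology. Every unirational surface has this property, and Shioda proposed a converse \cite{Shi77}.

\medskip\noindent
\textbf{Conjecture (Shioda).} \emph{A Shioda supersingular surface with trivial \'etale fundamental group is unirational.}
\medskip

Church \cite{Chu25} disproved this with the following surfaces. Let $C/\ol{\Q}$ be a Hurwitz curve of genus $14$, with automorphism group $G=\PSL_2(\FF_{13})$. Let $H\subset G$ be any subgroup isomorphic to $D_6$, $D_7$ or $A_4$, and let $X$ be the minimal resolution of the diagonal quotient $(C\times C)/H$. Fix any model of $X$ over a number field $K$. Church takes $K=\Q(\cos\frac{2\pi}{7})$.

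\begin{Lthm}[Church]\label{thm:main}
The surface $X_{\CC}$ is simply connected. For every prime $\p$ of $K$ at which $X$ has good reduction, $X_{\p}$ has trivial \'etale fundamental group and is not covered by rational or elliptic curves. For infinitely many $\p$, it is Shioda supersingular.
\end{Lthm}

We give a simpler proof. Church's argument, the only earlier one we know, constructs symmetric differentials on $X$ and its Galois twists by means of logarithmic extension and vanishing theorems. It then combines Bogomolov's method \cite{Bog77} with an infinite descent through quotients by foliations. We work on the product of curves instead. To each point with nontrivial stabilizer we attach a \textit{cost} (Definition~\ref{def:cost}), which for the tame stabilizers in our examples is bounded using the areas of two triangles. Riemann--Hurwitz then gives the following criterion.

\begin{Lthm}[Theorem~\ref{thm:obstruction} + Lemma~\ref{lem:count}]\label{thm:criterion}
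Let a finite group $H$ act faithfully on smooth projective curves $C_1,C_2$ of genera $g_1,g_2\ge 2$ over an algebraically closed field of characteristic $p>0$. Suppose that on every product of Frobenius twists of $C_1$ and $C_2$ the total cost is less than $8(g_1-1)(g_2-1)$. Then $(C_1\times C_2)/H$ contains only finitely many curves of genus at most $1$ in each degree.
\end{Lthm}

In the examples, one line of arithmetic per group checks the hypothesis for all twists at once. The other two assertions of Theorem~\ref{thm:main} also become easier. Simple connectedness follows for all three groups from one argument with Sylow subgroups, in place of a computer enumeration of generating systems. For supersingularity we use Elkies' theorem, as Church does. The real place that it requires comes from three explicit matrices, in place of canonical models of Shimura curves.

Several ideas are borrowed. The examples, the use of partial Frobenius twists, and the route through $\Jac(C)\sim E^{14}$ are Church's, and our cost inequality is a version of his condition that $K_X$ minus the exceptional divisor have positive square. Counting Taylor coefficients at fixed points appears, for nodes in characteristic zero, in work of Grivaux, Restrepo Velasquez and Rousseau \cite[\S3.1]{GRR18}. Our Lemma~\ref{lem:RH} is a counterpart on the product of their Theorem~2. Armstrong's theorem is applied to product-quotient surfaces in \cite{BCGP12} and \cite{Chu25}. The real structure we use is known from work of Singerman \cite{Sin74} and W.~Hall; see \cite[\S3]{Jon25}.

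Church's proof takes place on a spreading out of the construction, which he shows to exist away from $2,3,7,13$. Sections~\ref{sec:curves}--\ref{sec:examples} give a complete proof away from these primes. Appendix~\ref{app:small} treats any primes above $2,3,7,13$ at which $X$ may also have good reduction. We do not redo Church's computation of the first supersingular primes, which is not part of Theorem~\ref{thm:main}.

\medskip
\textbf{Conventions.} The dihedral group $D_n$ has order $2n$, and $V_4=(\Z/2)^2$. Curves are irreducible, and genus means geometric genus. Good reduction at $\p$ means that $X$ has a smooth proper model over $\mathcal{O}_{K,\p}$, and $X_{\p}$ is the geometric special fiber of any such model. A surface is \textit{covered by rational or elliptic curves} if it is dominated by a family of curves of genus at most $1$. In that case every surface birational to it contains uncountably many such curves over an uncountable algebraically closed field.

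\section{Rational and elliptic curves on product-quotient surfaces}\label{sec:curves}

In this section and the next, $k$ is algebraically closed of characteristic $p>0$, and $H,C_1,C_2$ are a finite group and two curves with faithful actions, as in Theorem~\ref{thm:criterion}. Put $S=C_1\times C_2$. A point $P\in S$ is \textit{special} if its stabilizer $H_P$ is nontrivial. There are finitely many special points.

The idea is that a curve of genus at most $1$ on $S/H$ lifts to a curve that must pass through the special points very often. A pluricanonical section that vanishes enough at those points therefore vanishes on the whole curve.

\begin{defn}\label{def:cost}
Let $P$ be special, and let $x,y$ be local parameters on the two factors. A \textit{branch} at $P$ consists of a subgroup $1\ne J\subset H_P$, a faithful action of $J$ on the $k$-algebra $k[[t]]$, and a $J$-equivariant local homomorphism $k[[x,y]]\to k[[t]]$ under which $dx$ and $dy$ remain nonzero. Writing $\ord$ for the order in $t$, the \textit{weight} of the branch is
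\[ w=2\delta-\ord(dx)-\ord(dy),\qquad\text{where}\quad \delta=\sum_{1\ne h\in J}\ord(ht-t). \]
For $m\ge1$, let $I_m(P)\subset k[[x,y]]$ be the ideal of series that have order greater than $mw$ on every branch at $P$. We say that $P$ has \textit{cost at most $c$} if $I_m(P)$ has colength at most $\frac12cm^2+O(m)$. A section of $\omega_S^{\otimes m}$ is \textit{admissible} if it is nonzero and its local equation lies in $I_m(P)$ at every special point $P$.
\end{defn}

\subsection{Separable curves}

\begin{lemma}\label{lem:RH}
Let a subgroup $H'\subset H$ act on a smooth projective curve $B$ with $g(B/H')\le1$. Let $f=(f_1,f_2):B\to S$ be an $H'$-equivariant map with $f_1$ and $f_2$ finite and separable. Then every admissible section vanishes on $f(B)$.
\end{lemma}

\begin{proof}
The action on $B$ is faithful because $f_1$ is surjective. Let $\Sigma\subset B$ be the set of points with nontrivial stabilizer. Each $z\in\Sigma$ defines a branch at $f(z)$, and its invariant $\delta_z$ is the exponent of the different of $B\to B/H'$ at $z$. Since $g(B/H')\le 1$, Riemann--Hurwitz gives $2g(B)-2\le\sum_{z\in\Sigma}\delta_z$. The ramification divisors $R_1,R_2$ of $f_1,f_2$ are effective, with multiplicities $\ord(dx)$ and $\ord(dy)$ at $z$. Hence Riemann--Hurwitz for $f_1$ and $f_2$ gives
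\[ 0<\deg f^*\omega_S=2(2g(B)-2)-\deg R_1-\deg R_2\le\sum_{z\in\Sigma}w_z. \]
In particular $\Sigma$ is nonempty. If $s\in H^0(S,\omega_S^{\otimes m})$ is admissible, then $f^*s$ has more than $m\sum w_z\ge\deg f^*\omega_S^{\otimes m}$ zeros, so $f^*s=0$.
\end{proof}

\subsection{Removing inseparability}

For $a\ge0$, the \textit{Frobenius twist} $C_i^{[a]}$ is the smooth projective curve with function field $k(C_i)^{1/p^a}$. It comes with an $H$-equivariant bijective morphism to $C_i$. As a curve with $H$-action, it is the base change of $C_i$ along an automorphism of $k$. It therefore has the same genus, stabilizers and fixed point multiplicities as $C_i$. Put $S^{a,b}=C_1^{[a]}\times C_2^{[b]}$.

\begin{theorem}\label{thm:obstruction}
If every $S^{a,b}$ has an admissible section, then $S/H$ contains only finitely many curves of genus at most $1$ in each degree.
\end{theorem}

\begin{proof}
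Fix an admissible section on each $S^{a,b}$. Let $\Gamma\subset S/H$ be a curve of genus at most $1$. Let $B$ be the normalization of a component of its preimage in $S$, and let $H'$ be the stabilizer of that component. The map $S\to S/H$ is \'etale away from the special points, so $B/H'$ is birational to $\Gamma$.

If $B$ is a fiber of a projection, then $g(B)\ge2$ and so $H'\ne1$. Only finitely many fibers have nontrivial stabilizer.

Otherwise, let $p^a$ and $p^b$ be the inseparable degrees of $B\to C_1$ and $B\to C_2$. These maps factor equivariantly through separable maps $B\to C_1^{[a]}$ and $B\to C_2^{[b]}$. By Lemma~\ref{lem:RH}, $\Gamma$ is the image of a component of the zero divisor of the chosen section on $S^{a,b}$. So each pair $(a,b)$ accounts for finitely many curves $\Gamma$. A bound on the degree of $\Gamma$ bounds the degrees of the maps $B\to C_i$, and hence bounds $a$ and $b$.
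\end{proof}

\begin{rmk}
The same factorization proves Church's general criterion \cite[Theorem~B]{Chu25}. The curve $B/H'$ maps to the resolution of $S^{a,b}/H$. By separability, a nonzero regular symmetric form $\phi\,dx^m dy^m$ on that surface pulls back to a nonzero pluricanonical form on $B/H'$, unless the image is one of finitely many curves. This is impossible in genus $0$. It is impossible in genus $1$ if the image meets the zero locus of the form, as all but finitely many curves do when that locus contains a big divisor.
\end{rmk}

\section{Existence of admissible sections}\label{sec:existence}

\begin{lemma}\label{lem:count}
If the costs of the special points add up to less than $8(g_1-1)(g_2-1)$, then $S$ has an admissible section.
\end{lemma}

\begin{proof}
For $m\ge2$ we have $h^0(S,\omega_S^{\otimes m})=(2m-1)^2(g_1-1)(g_2-1)$. For large $m$, this exceeds the sum of the colengths of the ideals $I_m(P)$.
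\end{proof}

Suppose that $H_P$ has prime order $n\ne p$. In suitable parameters, a generator acts by $(x,y)\mapsto(\zeta x,\zeta^ay)$, where $\zeta$ is a primitive $n$-th root of unity and $0<a<n$. We then say that $P$ has \textit{type} $\frac1n(1,a)$.

\begin{lemma}\label{lem:tame}
The cost of a point of type $\frac1n(1,a)$ is bounded as follows.
\[
\begin{array}{c|c|cc|cccc}
n & 2 & 3 & 3 & 7 & 7 & 7 & 7\\
a & 1 & 1 & 2 & 1 & 2,4 & 3,5 & 6\\ \hline
\text{cost at most} & 4 & 16 & 9 & 144 & 81 & 47 & 17
\end{array}
\]
\end{lemma}

\begin{proof}
On a branch, put $\alpha=\ord x$ and $\beta=\ord y$. Equivariance gives $\beta\equiv a\alpha\pmod n$. Also $\delta=n-1$, so $w\le2n-\alpha-\beta$. Thus a series lies in $I_m(P)$ as soon as each of its monomials $x^iy^j$ satisfies
\begin{equation}\label{eq:monomial}
(i+m)\alpha+(j+m)\beta>2nm
\end{equation}
for all positive solutions $(\alpha,\beta)$ of the congruence. Only the coordinatewise minimal solutions matter. They are:
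\begin{itemize}
\item $(1,1)$, if $a=1$;
\item the pairs with $\alpha+\beta=n$, if $a=n-1$;
\item $(1,2)$ and $(4,1)$, if $n=7$ and $a=2$;
\item $(1,3)$, $(3,2)$ and $(5,1)$, if $n=7$ and $a=3$.
\end{itemize}
The cases $a=4,5$ are obtained from the last two by exchanging $x$ and $y$. Each list lies on a line segment, so it suffices to impose \eqref{eq:monomial} at the ends of that segment.

For a given $(\alpha,\beta)$, the exponents $(i,j)$ that violate \eqref{eq:monomial} are the lattice points of a triangle of area $\frac12m^2(2n-\alpha-\beta)^2/(\alpha\beta)$. Adding the contributions of the ends gives, in the order of the table, the bounds
\[ 4,\qquad 16,\qquad \tfrac92+\tfrac92,\qquad 144,\qquad \tfrac{121}2+\tfrac{81}4,\qquad \tfrac{100}3+\tfrac{64}5,\qquad \tfrac{49}6+\tfrac{49}6. \qedhere \]
\end{proof}

\section{The examples}\label{sec:examples}

We return to $C$, $G$, $H$ and $X$ as in Theorem~\ref{thm:main}.

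\subsection{The curve and its automorphisms}

We use the following standard facts about $G$ \cite[II.8]{Hup67}. It has order $1092$. Its maximal subgroups are copies of $D_6$, $D_7$, $A_4$ and the Borel subgroups, which have index $14$. For $n=2,3,7$, the subgroups of order $n$ form one conjugacy class, with normalizers $D_6,D_6,D_7$ respectively.

Being a Hurwitz curve means that $C\to C/G\cong\PP^1$ has three branch points, of orders $2,3,7$. There are three such curves with group $G$ \cite{Mac69}, and they are Galois conjugate \cite{Str00}. An element $h$ of order $n\in\{2,3,7\}$ has $\#N_G(\langle h\rangle)/n$ fixed points on $C$, and the other nontrivial elements have none:
\begin{equation}\label{eq:fix}
\begin{array}{c|ccccc}
\text{order of }h & 2&3&6&7&13\\ \hline
\text{number of such }h & 91&182&182&468&168\\
\fix(h) & 6&4&0&2&0
\end{array}
\end{equation}
The sum of $\fix(h)$ over $1\ne h\in H$ is $50,54,50$ for $H\cong D_6,D_7,A_4$. In each case this equals $26+2\#H$, so $C/H\cong\PP^1$ by Riemann--Hurwitz.

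\subsection{The fundamental group}

Armstrong's theorem \cite{Arm68} says that if a group $\Lambda$ acts properly discontinuously on a simply connected manifold, then the quotient has fundamental group $\Lambda/\Lambda_0$. Here $\Lambda_0$ is the normal subgroup generated by the elements that have a fixed point.

\begin{prop}\label{prop:pi1}
The surface $X_{\CC}$ is simply connected.
\end{prop}

\begin{proof}
Write $C(\CC)=\frH/\Pi$, where $\frH$ is the upper half-plane. Let $\Delta$ be the group of all lifts to $\frH$ of elements of $H$, so that $\Delta/\Pi=H$. Then $(C\times C)/H=\frH^2/\Lambda$ with $\Lambda=\Delta\times_H\Delta$. Resolving quotient singularities does not change $\pi_1$ \cite[Theorem~7.8]{Kol93}, so we must show that $\Lambda_0=\Lambda$.

Since $C/H\cong\PP^1$, the group $\Delta$ is generated by elliptic elements. Hence $\Lambda_0$ contains the diagonal copy of $\Delta$. It remains to show that
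\[ N=\{\gamma\in\Pi:(\gamma,1)\in\Lambda_0\} \]
is all of $\Pi$. Taking commutators of $\Pi\times 1$ with the diagonal shows that $N\supset[\Pi,\Delta]$. Thus $\wt H=\Delta/N$ is a central extension of $H$, and our goal is $\wt H=H$.

Every $h\in H$ of prime order has a fixed point, and so has an elliptic lift. If $\gamma,\gamma'$ are two such lifts, then $(\gamma,\gamma')\in\Lambda_0$, so they have the same image $\wt h\in\wt H$. These elements $\wt h$ generate $\wt H$. Each has the same order as $h$, and by uniqueness the map $h\mapsto\wt h$ is compatible with powers and with conjugation. Put $\wt1=1$.

We claim that $h\mapsto\wt h$ is a homomorphism on each Sylow subgroup of $H$. This is clear for those of prime order, which leaves the case of a four-group $W=\{1,h_1,h_2,h_3\}$. The $\wt h_i$ commute, by compatibility with conjugation, so the preimage of $W$ in $\wt H$ is abelian. The six fixed points of each $h_i$ lie over three branch points of $C\to C/W$. The preimage of $W$ in $\Delta$ therefore has a standard relation $\prod_j[\alpha_j,\beta_j]\,\gamma_1\cdots\gamma_9=1$, with three elliptic generators $\gamma_l$ above each $h_i$. In $\wt H$ this relation reads $\wt h_1^3\,\wt h_2^3\,\wt h_3^3=1$. Hence $\wt h_1\wt h_2=\wt h_3$, which proves the claim.

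Finally, $H$ is a semidirect product $A\rtimes A'$ of two Sylow subgroups:
\[ D_6=\Z/3\rtimes V_4,\qquad D_7=\Z/7\rtimes\Z/2,\qquad A_4=V_4\rtimes\Z/3. \]
The lift of $A'$ normalizes the lift of $A$, so their product is a subgroup of $\wt H$ that maps isomorphically onto $H$. Every element of prime order is conjugate into $A$ or $A'$, so this subgroup contains every $\wt h$. It is therefore all of $\wt H$.
\end{proof}

\subsection{The Jacobian}

\begin{prop}\label{prop:jacobian}
As a $G$-module, $H^1(C_{\CC},\Q)\cong V\oplus V$ with $V$ absolutely irreducible. Moreover, $\Jac(C)$ is isogenous to $E^{14}$ for an elliptic curve $E/\ol\Q$ such that $\Q(j(E))$ has a real place.
\end{prop}

\begin{proof}
Both statements are invariant under Galois conjugation, so it is enough to treat one of the three curves. Consider the following involutions in $G$:
\[ \sigma_1=\begin{pmatrix}5&0\\0&-5\end{pmatrix},\qquad
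\sigma_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}6&1\\2&-6\end{pmatrix}. \]
The products $\sigma_1\sigma_2$, $\sigma_2\sigma_3$, $\sigma_3\sigma_1$ have traces $0,1,8$. Since $8$ is a root modulo $13$ of $T^3+T^2-2T-1$, the minimal polynomial of $2\cos\frac{2\pi}7$, their orders are $2,3,7$. They generate $G$, because no maximal subgroup has order divisible by $42$.

Take the reflection group of the hyperbolic triangle with angles $\frac\pi2,\frac\pi3,\frac\pi7$. Sending its three generators to $(\sigma_i,-1)$ maps it onto $G\times\{\pm1\}$, with torsion-free and orientation-preserving kernel. The quotient of $\frH$ by this kernel is a Hurwitz curve with group $G$, which we take as $C$. The element $(1,-1)$ acts on it as an antiholomorphic involution $\tau$ that commutes with $G$. Hence $C$ has a model over $\RR$ on which every element of $G$ is defined.

Since $\tau$ changes the sign of the cup product, its two eigenspaces in $H^1(C_{\CC},\Q)$ are isotropic, and so are dual $G$-modules. Rational representations are self-dual, so $H^1(C_{\CC},\Q)\cong V\oplus V$ with $\dim V=14$. By the Lefschetz formula, the character of $V$ is $\chi(h)=1-\frac12\fix(h)$ for $h\ne1$. From \eqref{eq:fix},
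\[ \sum_{h\in G}\chi(h)^2=14^2+4\cdot91+182+182+168=1092. \]
So $V$ is absolutely irreducible, and the image of $\Q[G]$ in $\End(\Jac C)\otimes\Q$ is $\End_{\Q}(V)=M_{14}(\Q)$. The matrix units give $\Jac(C)\sim E^{14}$, where $E\subset\Jac(C)$ is the image of an element of $\Z[G]$. Such an $E$ is defined both over $\ol\Q$ and over $\RR$, so $j(E)$ is a real algebraic number.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\p$ be a prime of good reduction, of residue characteristic $p$. The specialization map on \'etale fundamental groups is surjective \cite[X, Corollaire~2.3]{SGA1}, so $X_{\p}$ is simply connected by Proposition~\ref{prop:pi1}.

Extend $\p$ to a place of $\ol\Q$. At this place choose a complete discrete valuation ring $R$ with residue field $\ol\FF_p$. Take it large enough that $C$, its automorphisms and the map $X\to(C\times C)/H$ are defined over its fraction field, and that $C$ has a stable model $\cC/R$. The action of $G$ extends to $\cC$ and is faithful on the special fiber $C_0$ \cite[Theorem~1.11]{DM69}.

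We now assume that $p\notin\{2,3,7,13\}$, and leave those four characteristics to Appendix~\ref{app:small}. By a theorem of Grothendieck, a Galois cover of $\PP^1$ with three branch points has potentially good reduction at every prime not dividing its degree (see \cite{Bec89}). Hence $C_0$ is smooth.

\subsubsection*{Step 1: the quotient $Y_0=(C_0\times C_0)/H$}
We work over an uncountable algebraically closed field. The intersection number of the graph of $h$ with the diagonal is preserved by specialization, and fixed points of automorphisms of order prime to $p$ are simple. So \eqref{eq:fix} counts the fixed points of the elements of $H$ on $C_0$ and on its Frobenius twists. The stabilizers in $H$ are cyclic, since $p\nmid\#H$, so the nontrivial ones have order $2$, $3$ or $7$.

On a product of two twists, a subgroup $\langle h\rangle$ of order $n=2,3,7$ fixes $36,16,4$ points respectively. For $n=3,7$, choose $g\in G$ with $ghg^{-1}=h^{-1}$. Then $(z_1,z_2)\mapsto(z_1,gz_2)$ permutes these points and exchanges the types $\frac1n(1,a)$ and $\frac1n(1,n-a)$. By Lemma~\ref{lem:tame}, the fixed points of $\langle h\rangle$ together cost at most
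\[ 36\cdot4=144,\qquad 8(16+9)=200,\qquad 2\max(144+17,\,81+47)=322 \]
for $n=2,3,7$. Counting the subgroups of prime order in $H$ bounds the total cost by
\[
\begin{array}{ll}
H\cong D_6: & 7\cdot144+200=1208,\\
H\cong D_7: & 7\cdot144+322=1330,\\
H\cong A_4: & 3\cdot144+4\cdot200=1232.
\end{array}
\]
All three are less than $8\cdot13^2=1352$. By Theorem~\ref{thm:criterion}, $Y_0$ contains only countably many curves of genus at most $1$. So no surface birational to $Y_0$ is covered by rational or elliptic curves.

\subsubsection*{Step 2: comparison with $X_{\p}$}
We follow Matsusaka and Mumford \cite{MM64}. A theorem of Abhyankar says that a prime divisor on a normal birational model of a regular excellent scheme is ruled if its center on that scheme has codimension at least $2$ \cite[VI.1.2]{Kol96}. Apply this to the smooth proper model of $X$ over $R$ and the birational model $\mathcal Y=(\cC\times_R\cC)/H$. A non-ruled component of the special fiber of $\mathcal Y$ must then define the same valuation as $X_{\p}$. Therefore:
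\begin{equation}\label{eq:MM}
\begin{gathered}
\text{the special fiber of $\mathcal Y$ has at most one non-ruled component,}\\
\text{and such a component is birational to $X_{\p}$.}
\end{gathered}
\end{equation}
The group $H$ acts freely on a dense open subset of $C_0\times C_0$, so the special fiber of $\mathcal Y$ is birational to $Y_0$. It is not ruled, by Step~1. Hence $X_{\p}$ is birational to $Y_0$, and it is not covered by rational or elliptic curves.

\subsubsection*{Step 3: supersingularity}
Elkies proved that an elliptic curve over a number field with a real place has infinitely many primes of supersingular reduction \cite{Elk89}. By Proposition~\ref{prop:jacobian}, this applies to a model of $E$ over $\Q(j(E))$. So for infinitely many $\p$ as above, we can choose the place of $\ol\Q$ so that $\Jac(C_0)\sim E_0^{14}$ with $\End(E_0)$ of rank $4$. The Picard number of $C_0\times C_0$ is then
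\[ 2+\operatorname{rank}\End(\Jac C_0)=2+4\cdot14^2=b_2(C_0\times C_0). \]
By Step~2, some iterated blowup of $C_0\times C_0$ at points has a surjective morphism $\varphi$ to $X_{\p}$. Divisor classes span the second $\ell$-adic cohomology of this blowup, and $\varphi_*$ is surjective because $\varphi_*\varphi^*=\deg\varphi$. Hence $X_{\p}$ is Shioda supersingular. \qed

\appendix

\section{Reduction at the primes above 2, 3, 7 and 13}\label{app:small}

Keep the notation of \S\ref{sec:proof}, but allow any residue characteristic $p$. We must show that $X_{\p}$ is not covered by rational or elliptic curves. Steps~1 and~2 used the restriction on $p$ only to know that $C_0$ is smooth and that $p\nmid\#H$, and \eqref{eq:MM} used neither. We first show that $C_0$ is always smooth. We then produce admissible sections when $p\mid\#H$.

\subsection{Good reduction of the curve}

\begin{lemma}
If $X$ has good reduction at $\p$, then $C_0$ is smooth.
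\end{lemma}

\begin{proof}
By Proposition~\ref{prop:jacobian}, $H^1(C,\Q_\ell)=V_\ell\otimes U$, where $G$ acts on $V_\ell=V\otimes\Q_\ell$ and inertia acts on the plane $U$. Since $V$ is self-dual, $U\otimes U$ embeds in $H^2(C\times C,\Q_\ell)^H\subset H^2(X,\Q_\ell)$, on which inertia acts trivially. So inertia acts on $U$ through $\pm1$, and $\Jac(C)$ has potentially good reduction by the criterion of N\'eron--Ogg--Shafarevich \cite{ST68}. Hence $C_0$ is a tree of smooth curves, and the direct sum of their first cohomology groups is $V_\ell\oplus V_\ell$.

Suppose that some component of positive genus is $G$-stable. Its $H^1$ has an invariant symplectic form, whereas the invariant bilinear forms on $V_\ell$ are symmetric. So this component has genus $14$. A stable tree has no rational leaf, so the component is all of $C_0$.

Otherwise, since proper subgroups of $G$ have index at least $14$, there are $14$ components of genus $1$, permuted like the points of $\PP^1(\FF_{13})$. Their products give $196$ abelian surfaces in $C_0\times C_0$, and each nontrivial element of $H$ preserves at most $4$ of them. At least $196-4\cdot13>\#H$ of them thus have trivial stabilizer in $H$. The special fiber of $\mathcal Y$ then has two non-ruled components, contradicting \eqref{eq:MM}.
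\end{proof}

\subsection{Wild fixed points}

From now on $p\mid\#H$. The numbers $\fix(h)$ in \eqref{eq:fix} still count fixed points on $C_0$ with multiplicity. In particular, no stabilizer contains an element of order $6$. Recall also that a stabilizer has a normal Sylow $p$-subgroup, with cyclic quotient acting faithfully on the tangent line.

\begin{lemma}\label{lem:wildfix}
An element $h$ of order $p=2,3,7$ has $3,2,1$ fixed points on $C_0$ respectively, each of multiplicity $2$. If $p=2$, every four-group in $G$ has exactly one fixed point.
\end{lemma}

\begin{proof}
The multiplicities are at least $2$ and add up to $6,4,2$. This settles $p=7$. For $p=2,3$, the element $h$ commutes with an element of order $6/p$, which must permute the fixed points of $h$ freely. So there are at least $6/p$ of them, and the first assertion follows. For $p=2$, the centralizer $D_6$ of $h$ permutes the three fixed points transitively. Their stabilizers in $D_6$ are its three Sylow $2$-subgroups, which are the four-groups containing $h$.
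\end{proof}

Let $P$ be a special point on a product of two twists of $C_0$, and suppose that $p$ divides $e=\#H_P$. Write $e=qr$, where $q$ is a power of $p$ and $p\nmid r$. Put $M=e+2q-4$. Let $\kappa\ge2$ be the least integer with $\kappa\equiv2\pmod p$ and $\kappa\equiv1\pmod r$.

\begin{lemma}\label{lem:wild}
For an integer $0\le\lambda\le M/2$, the ideal $\{s:(xy)^{\lambda m}s\in I_m(P)\}$ has colength at most $\frac12c_\lambda m^2+O(m)$, where
\[ c_\lambda=(M-2\lambda)^2+\frac{e^2}{\kappa-1}+\frac{2(e-p)^2}{p-1}. \]
In particular, $P$ has cost at most $c_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wildfix}, an element $h\in H_P$ of order $p$ acts by $hx=x+\xi x^2+\cdots$ and $hy=y+\eta y^2+\cdots$ with $\xi\eta\ne0$. Consider a branch, and put $\mu=\min(\ord x,\ord y)$. If $h\in J$ and $\ord(ht-t)=j+1$, then $h-1$ raises the order of every series by at least $j$. Applying this to $x$ and $y$ gives $j\le\mu$. Hence $\delta\le\#J-1+(q-1)\mu$, and
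\begin{equation}\label{eq:wild}
w\le2\#J+(2q-4)\mu.
\end{equation}
Thus $w\le M\mu$ unless $\mu=1$ and $J=H_P$, in which case we call the branch \textit{exceptional}. We require $s$ to have multiplicity greater than $(M-2\lambda)m$. This handles the other branches and gives the first term of $c_\lambda$.

Choose $x,y$ to be eigenvectors for a cyclic subgroup of $H_P$ of order $r$. An exceptional branch with $\ord x=1$ is an $H_P$-invariant graph $y=\phi(x)$, and it has weight $M+e-\ord(dy)$. The exponents occurring in $\phi$ are all congruent modulo $r$. If $y=\psi(x)$ is another invariant graph and $\nu=\ord(\phi-\psi)$, then computing $h(\phi-\psi)/(\phi-\psi)$ modulo $x^2$ in two ways gives
\[ \nu\xi=\eta\,(\phi'(0)+\psi'(0)). \]
Taking $\psi=0$ shows that either $\phi'(0)=\xi/\eta$ or $p\mid\ord\phi$. Two graphs of the first kind have $\nu\ge2$, $\nu\equiv2\pmod p$ and $\nu\equiv1\pmod r$, so $\nu\ge\kappa$. A graph of the second kind has $\ord(dy)\ge p$. The same holds with $x$ and $y$ exchanged.

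So the exceptional branches fall into three classes. In each class, all branches have contact at least $d$ with one smooth formal curve and have weight at most $M+e'$, where $(d,e')$ is $(\kappa,e)$ for one class and $(p,e-p)$ for the other two. Take coordinates $u,v$ in which that curve is $v=0$. It suffices to exclude from $s$ the further monomials $u^iv^j$ with
\[ i+j>(M-2\lambda)m\qquad\text{and}\qquad i+dj\le(M-2\lambda+e')m. \]
These lie in a triangle of area $\frac12m^2e'^2/(d-1)$, which gives the remaining terms.
\end{proof}

The values we need are as follows.
\[
\begin{array}{c|ccc|cc|c}
p & 2&2&2&3&3&7\\
H_P & \Z/2 & V_4 & A_4 & \Z/3 & S_3 & D_7\\ \hline
(M,\kappa,\lambda) & (2,2,0)&(8,2,0)&(16,4,4)&(5,2,0)&(8,5,0)&(24,9,2)\\
c_\lambda\text{ at most} & 8&88&312&34&82&441
\end{array}
\]

\subsection{End of the proof}

By Theorem~\ref{thm:obstruction} and Step~2, it remains to find an admissible section on each product $S$ of two twists of $C_0$. We count special points using Lemma~\ref{lem:wildfix}, and bound the costs of those with stabilizer of order prime to $p$ as in Step~1. In four of the six cases, Lemma~\ref{lem:count} applies directly, because the total cost is at most
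\[
\begin{array}{ll}
p=2,\ H\cong D_6: & 7\cdot3^2\cdot8+3\cdot88+200=968,\\
p=2,\ H\cong D_7: & 7\cdot3^2\cdot8+322=826,\\
p=3,\ H\cong D_6: & 7\cdot144+2^2\cdot82=1336,\\
p=3,\ H\cong A_4: & 3\cdot144+4\cdot2^2\cdot34=976.
\end{array}
\]

In the other two cases, the Sylow $p$-subgroup of $H$ is normal and has a unique fixed point $P\in S$, so $H_P=H$. Let $F$ be the sum of the two fibers through $P$. We look for an admissible section in the subspace
\[ H^0\bigl(S,\omega_S^{\otimes m}(-(\lambda m+1)F)\bigr), \]
which has dimension $(26-\lambda)^2m^2+O(m)$. We choose $\lambda$ so that $w\le\lambda$ on all branches at special points other than $P$. The special points on $F\smallsetminus\{P\}$ then impose no condition. So it suffices that $c_\lambda$ and the costs of the special points off $F$ add up to less than $2(26-\lambda)^2$.

\subsubsection*{Case $p=7$ and $H\cong D_7$}
The other special points have stabilizers of order $2$, so we may take $\lambda=2$. There are $7\cdot5^2$ of them off $F$, and
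\[ 441+7\cdot5^2\cdot4=1141<1152=2\cdot24^2. \]

\subsubsection*{Case $p=2$ and $H\cong A_4$}
The other special points have stabilizers of order $2$ or $3$. Their branches have $w\le4$, by \eqref{eq:wild} and by $\delta=2$ respectively, so we may take $\lambda=4$. Off $F$, each of the three involutions fixes $2^2$ points. Each of the four subgroups of order $3$ fixes $3^2$ points off $F$, of which at most eight have type $\frac13(1,1)$. Finally,
\[ 312+3\cdot2^2\cdot8+4(8\cdot16+9)=956<968=2\cdot22^2. \]
This completes the proof of Theorem~\ref{thm:main} at every prime of good reduction. \qed

\begin{thebibliography}{BCGP12}

\bibitem[Arm68]{Arm68} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BCGP12]{BCGP12} I.~Bauer, F.~Catanese, F.~Grunewald, and R.~Pignatelli, \emph{Quotients of products of curves, new surfaces with $p_g=0$ and their fundamental groups}, Amer. J. Math. \textbf{134} (2012), 993--1049.

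\bibitem[Bec89]{Bec89} S.~Beckmann, \emph{Ramified primes in the field of moduli of branched coverings of curves}, J. Algebra \textbf{125} (1989), 236--255.

\bibitem[Bog77]{Bog77} F.~A. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.

\bibitem[Chu25]{Chu25} B.~Church, \emph{Obstructions to unirationality for product-quotient surfaces over $\ol{\FF}_p$}, arXiv:2508.14876 (2025).

\bibitem[DM69]{DM69} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[Elk89]{Elk89} N.~D. Elkies, \emph{Supersingular primes for elliptic curves over real number fields}, Compositio Math. \textbf{72} (1989), 165--172.

\bibitem[GRR18]{GRR18} J.~Grivaux, J.~Restrepo Velasquez, and E.~Rousseau, \emph{On Lang's conjecture for some product-quotient surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 1483--1501; arXiv:1611.03001.

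\bibitem[Hup67]{Hup67} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Jon25]{Jon25} G.~A. Jones, \emph{Regularity properties of Macbeath--Hurwitz and related maps and surfaces}, arXiv:2505.02089 (2025).

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Mac69]{Mac69} A.~M. Macbeath, \emph{Generators of the linear fractional groups}, Proc. Sympos. Pure Math. \textbf{12}, Amer. Math. Soc., 1969, 14--32.

\bibitem[MM64]{MM64} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964), 668--684.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

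\bibitem[Shi77]{Shi77} T.~Shioda, \emph{Some results on unirationality of algebraic surfaces}, Math. Ann. \textbf{230} (1977), 153--168.

\bibitem[Sin74]{Sin74} D.~Singerman, \emph{Symmetries of Riemann surfaces with large automorphism group}, Math. Ann. \textbf{210} (1974), 17--32.

\bibitem[ST68]{ST68} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem[Str00]{Str00} M.~Streit, \emph{Field of definition and Galois orbits for the Macbeath--Hurwitz curves}, Arch. Math. (Basel) \textbf{74} (2000), 342--349.

\end{thebibliography}

\end{document}
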